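\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{One Machine or Many? Scheduling with Tests in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
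Several machines share a pile of jobs whose lengths can be learned only by
testing.  The known guarantees for total completion time are much weaker here
than on a single machine.  Is the parallel problem really harder?

For obligatory unit tests it is not: we prove that the optimal deterministic
competitive ratio is $1.5705\ldots$ for every number of machines.  The proof
rests on an inequality that carries one-machine guarantees to $m$ machines
without loss.  The same inequality lowers the best ratio for optional tests
from $2.7763$ to $2.3166$, and to $2$ when the tests have unit length.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

A repair shop has $m$ mechanics and a yard full of broken cars.  Nobody knows
how long a repair will take until a mechanic has spent an hour on the
diagnosis.  The shop wants to keep the total waiting time of its customers
small.  After a diagnosis, the mechanic may repair that car, or leave it and
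look at the next one in the hope of a quicker job.  Which should it be, and
does the answer depend on the number of mechanics?

When the yard is huge compared with the staff, $m$ mechanics behave like one
who works $m$ times faster.  When there are no more cars than mechanics, there
is nothing to decide.  The difficulty lies in between.  There, a constant
fraction of all diagnoses are under way at once, and the time that a car
spends in a mechanic's hands matters as much as the time it spends in the
queue.  Existing analyses lose a constant factor in this range
\cite{GCH24,BS26}.  We show that this loss can be avoided.  We begin with the
model in which we obtain the exact answer, and then turn to tests that may be
skipped or have different lengths.

\subsection{Warmup: unit tests that cannot be skipped}

There are $n$ jobs and $m$ identical machines.  Job $j$ needs a test of length
one, which reveals its processing time $p_j$.  It then needs $p_j$ units of
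processing, at any later time.  The cost of a schedule is the sum of the
completion times, and we compare it with the best schedule that knows every
$p_j$ from the start.

Dogeas, Erlebach, and Liang~\cite{DEL24} proposed this problem for one
machine.  Liang and Liang~\cite{LL26} studied it on $m$ machines and proved a
lower bound of $3/2$.  Rozho\v{n}~\cite{Roz26} then found the optimal
asymptotic ratios for one machine.  No algorithm was known to match these
ratios when the number of machines is comparable to the number of jobs.

\begin{theorem}[Obligatory unit tests, informal version of
Theorems~\ref{thm:det} and~\ref{thm:rand}]
For every $m\ge1$, the optimal deterministic competitive ratio is
$R_*=1.5705\ldots$.  Algorithm~\ref{alg:threshold} attains it on every input,
with no additive term.  The optimal randomized ratio is $4/3$ as
$n\to\infty$, with an error that vanishes uniformly in $m$.
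\end{theorem}

In the algorithm, $c=R_*-1=0.5705\ldots$ and
\begin{equation}
 a(y)=1+\frac12\ln\frac{c+2}{c+2\min\{y,1\}}\qquad(y\ge0).
 \label{eq:a}
\end{equation}

\begin{algorithm}[H]
\caption{}\label{alg:threshold}
\begin{enumerate}\small
\item Set $Y=0$.  A free machine starts the next test in the order
 $1,\ldots,n$.  Once all tests have been started, it takes a shortest deferred
 job.
\item When the test of job $j$ ends (ties by index), put
 \[
  a_j=\int_c^{1+c}a\Bigl(\frac{Y+v}{n-j}\Bigr)\,dv\quad(j<n),\qquad a_n=1.
 \]
\item If $p_j\le a_j$, process job $j$ at once and add $(1+c)p_j/a_j$ to $Y$.
\item Otherwise defer job $j$ and add $c$ to $Y$.
\end{enumerate}
\end{algorithm}

The threshold falls as evidence of long jobs accumulates.  This idea and the
function $a$ are due to Rozho\v{n}.  We change his rule in two ways: a short
job counts only fractionally, and the threshold is averaged over one step.
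Note that the number of machines does not enter the threshold at all.

\subsection{One inequality for every number of machines}

Why should a rule designed for one machine work on many?  Most algorithms for
scheduling with tests put each operation into a priority queue and never
revise its priority.  We call such algorithms \emph{ordered}.  An ordered
algorithm has an obvious parallel version, in which every free machine takes
the first available operation.

\begin{theorem}[Transfer, informal version of Theorem~\ref{thm:transfer} and
Corollary~\ref{cor:transfer}]
Suppose that an ordered algorithm is $R$-competitive on one machine, and that
it spends on each job at most $\rho$ times the time that the optimum spends on
it.  Then its parallel version is $\max\{R,4\rho/3\}$-competitive on any number
of machines.
\end{theorem}

With obligatory tests we have $\rho=1$, so every guarantee of $4/3$ or more
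survives unchanged.  For comparison, the usual list-scheduling argument gives
$R/2+\rho$ for large $m$.

\subsection{Further testing models}

In the \emph{optional} model of D\"urr et al.~\cite{DEMM20}, job $j$ may also
be run \emph{raw}, without a test, for a known time $u_j\ge p_j$.  In both
models the tests may have different known lengths.  We write
$\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Further models, informal version of
Theorems~\ref{thm:phi}, \ref{thm:unit}, \ref{thm:general},
and~\ref{thm:common}]
For every $m$ there are deterministic algorithms with ratio $\varphi$ for
obligatory tests of arbitrary length, ratio $2$ for optional unit tests, and
ratio $2.3166$ for optional tests of arbitrary length.  For optional unit
tests with a common upper limit $u$, the optimal deterministic ratio equals
the one-machine asymptotic ratio whenever $m$ is large enough in terms of $u$.
\end{theorem}

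We do not claim that $\varphi$, $2$, and $2.3166$ are optimal.  They equal the
best published guarantees for one machine, and the exact ratios in these three
models remain open here.  Our results also do not cover weighted jobs.

\subsection{Techniques}

Three ideas drive the proofs.

\paragraph{Pairs and single jobs.}
The analysis in~\cite{Roz26} integrates the number of unfinished jobs and
splits the result into contributions of pairs.  Contributions of single jobs
are of lower order there and can be discarded.  We follow the same accounting,
but on $m$ machines the pair terms are divided by $m$ and the single-job terms
move to the front.  A pair costs more than on one machine only while both of
its jobs are running.  We charge this overlap once per pair, whereas the usual
argument in effect charges it to both jobs.

\paragraph{The final stretch.}
When fewer than $m$ jobs remain, some machines are idle.  The optimum suffers
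from this too, and its exact cost contains a term that is periodic in the
number of jobs.  We keep this term and compare the algorithm's final stretch
with it by a telescoping sum.

\paragraph{A threshold for whole jobs.}
The potential function of~\cite{Roz26} describes divisible jobs, and
discretizing it leaves an additive error.  We choose the threshold so that the
two possible decisions on a whole job have the same effect on the potential.
The remaining error is paid for by that job's own contribution to the optimum.

\subsection{Related work}

D\"urr et al.~\cite{DEMM20} introduced adversarial scheduling with optional
unit tests, gave a $2$-competitive algorithm, and proposed parallel machines
for future study.  Albers and Eckl~\cite{AE20} allowed arbitrary test lengths,
and Liu et al.~\cite{LLWZ23} reached the ratio $2.3166$ in that setting.  For
obligatory tests of arbitrary length, Buld~\cite{Bul26} showed that the rule
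$1$-SORT has ratio exactly $\varphi$.  All of these bounds concern one
machine.  Pairwise accounting is common to this literature and appears already
in nonclairvoyant scheduling~\cite{MPT94}.

The closest work on parallel machines is by Gong, Chen, and
Hayashi~\cite{GCH24}, Liang and Liang~\cite{LL26}, and Buld and
Schulz~\cite{BS26}.  The last paper proves the ratios $2.7763$ for
deterministic and $2.5110$ for randomized algorithms with optional tests.
These bounds allow weights, and they were also the best known without weights.
Our deterministic bound improves on both in the unweighted case.  The
decomposition of the optimum that we use refines the classical bound of
Eastman, Even, and Isaacs~\cite{EEI64}.

The table lists guarantees that hold for all $m$.  A dagger marks the value
obtained by inserting the best published one-machine ratio into $R/2+\rho$.
The lower bounds are those of~\cite{Roz26}, moved to $m$ machines by
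Lemma~\ref{lem:lower}.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & earlier methods & this paper & lower bound\\
\midrule
obligatory, unit & $1.78\ldots^\dagger$ & $1.5705\ldots$ & $1.5705\ldots$\\
obligatory, unit, randomized & $1.66\ldots^\dagger$ & $4/3+o(1)$ & $4/3$\\
obligatory, arbitrary & $1.80\ldots^\dagger$ & $1.618\ldots$ & $1.5705\ldots$\\
optional, unit & above $2.7$ \cite{GCH24,BS26} & $2$ & $1.866\ldots$\\
optional, arbitrary & $2.7763$ \cite{BS26} & $2.3166$ & $1.866\ldots$\\
\bottomrule
\end{tabular}
\end{center}

For fixed $m$ and bounded lengths, the limit $n\to\infty$ follows easily from
the one-machine theory.  The point of our results is that they hold for every
relation between $n$ and $m$.

\subsection{Roadmap}

Section~\ref{sec:model} fixes the models, computes the optimum, and defines
ordered algorithms.  Section~\ref{sec:transfer} proves the transfer inequality
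and a converse for lower bounds.  Section~\ref{sec:obligatory} treats
obligatory tests, and Section~\ref{sec:optional} treats optional ones.  Results
quoted from other papers are stated as Facts where they are used.

\section{Models and common preliminaries}\label{sec:model}

\subsection{Models}

All $n$ jobs are present at time zero.  Job $j$ has a known test length
$t_j>0$, a known upper limit $u_j\in(0,\infty]$, and a hidden finite processing
time $p_j\in[0,u_j]$.  It is completed either by one \emph{raw} operation of
length $u_j$, or by a \emph{test} of length $t_j$ followed by a
\emph{processing} operation of length $p_j$.  The value $p_j$ becomes known
when the test ends.  If it is zero, the job is complete at that moment.  Tests
are \emph{obligatory} if all $u_j=\infty$, and \emph{unit} if all $t_j=1$.

Each machine runs one operation at a time, and operations are never
interrupted.  A processing operation may start at any time after its test, on
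any machine.  We minimize the sum of the completion times $C_j$.

We write $\ALG_m$ and $\OPT_m$ for the online and the optimal cost on $m$
machines.  An algorithm is \emph{$R$-competitive} if $\ALG_m\le R\cdot\OPT_m$
on every input.  Randomized algorithms are measured in expectation, on an
input fixed in advance.  Additive terms are always displayed.

Let $\sigma_j\in\{u_j,\,t_j+p_j\}$ be the total time that the algorithm spends
on job $j$, and let $\lambda_j=\min\{u_j,t_j+p_j\}$.  For a nonnegative vector
$v$, we write $|v|=\sum_jv_j$ and list its entries as
$v_{(1)}\ge\dots\ge v_{(n)}$.

\subsection{Offline optima and pair accounting}

Put $S_m(v)=\sum_k\lceil k/m\rceil\,v_{(k)}$.  The following description of
the optimum is classical~\cite{CMM67}.  We include the proof because our jobs
may move between machines.

\begin{lemma}[The offline optimum]\label{lem:opt}
For every input, $\OPT_m=S_m(\lambda)$.
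\end{lemma}

\begin{proof}
Let $C_{[1]}\le\dots\le C_{[n]}$ be the completion times of any schedule, with
$C_{[i]}=0$ for $i\le0$.  Consider the first $k$ jobs to finish.  The number of
machines working on them never exceeds $m$, nor the number of them that are
unfinished.  Hence they receive at most $C_{[k]}+\dots+C_{[k-m+1]}$ units of
work.  They need at least the sum of the $k$ smallest entries of $\lambda$.
Adding these inequalities for $k=n,n-m,n-2m,\ldots$ gives
$\sum_jC_j\ge S_m(\lambda)$.  Equality is attained by dealing the jobs to the
machines cyclically in nondecreasing order of $\lambda_j$, each in its shorter
mode.
\end{proof}

We compare $m$ machines with one through
\[
 \Omega_m(v)=mS_m(v)-S_1(v)=\sum_k\bigl(m\lceil k/m\rceil-k\bigr)v_{(k)}.
\]
The coefficients repeat the pattern $m-1,m-2,\ldots,0$.  Put $f(r)=r(m-r)/2$.
The first $N$ coefficients sum to $(m-1)N/2+f(N\bmod m)$.  With
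$N_v(s)=\#\{j:v_j>s\}$, it follows that
\begin{equation}
 \Omega_m(v)=\frac{m-1}2|v|+\int_0^\infty f\bigl(N_v(s)\bmod m\bigr)\,ds.
 \label{eq:omega}
\end{equation}
In particular,
\begin{equation}
 \frac{m-1}2|v|\le\Omega_m(v)\le(m-1)|v|.
 \label{eq:omega-bounds}
\end{equation}
Since the coefficients are nonnegative, a coordinatewise bound $v\le\rho v'$
implies $\Omega_m(v)\le\rho\,\Omega_m(v')$.

For a schedule on $m$ machines, let $D^m_{ij}$ be the work done on $i$ before
time $C_j$ plus the work done on $j$ before time $C_i$.  If one machine works
without idling, then
\begin{equation}
 \ALG_1=|\sigma|+\sum_{i<j}D^1_{ij},\qquad
 \OPT_1=|\lambda|+\sum_{i<j}\min\{\lambda_i,\lambda_j\}.
 \label{eq:pairs}
\end{equation}

\subsection{Ordered algorithms}

An operation is \emph{available} if it has not been started and is either the
first operation of its job or a processing operation whose test has ended.

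\begin{definition}\label{def:ordered}
An \emph{ordered algorithm} gives its operations distinct keys from a totally
ordered set, subject to the following rules.
\begin{enumerate}
\item At time zero it decides which jobs to test and gives a key to the first
 operation of every job.
\item The key of a processing operation is larger than the key of its test.
 It may depend on the public data, the random seed, the outcome of this test,
 and the outcomes of tests with a smaller key and no greater length.
\item Whenever a machine is free, it starts the available operation with the
 smallest key.  All operations that end at a given moment are taken into
 account before any machine is refilled.
\end{enumerate}
\end{definition}

This is an online algorithm for every $m$.  Indeed, all first operations are
available at time zero, so they start in key order.  A test with a smaller key
and no greater length therefore ends no later.  The keys and the vector
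$\sigma$ do not depend on $m$.  On one machine, the operations run exactly in
key order.

We will meet two kinds of ordered algorithms.

A \emph{threshold algorithm} uses unit tests.  It runs some jobs raw and then
tests the others, all in an order $1,\ldots,n$ fixed at time zero.  After each
test it uses the outcomes so far to either process the job immediately or
defer it.  Deferred jobs run last, shortest first.  In lexicographic order,
suitable keys are $(0,j,0)$ for the first operation of job $j$, $(0,j,1)$ for
immediate processing, and $(1,p_j,j)$ for deferred processing.

An \emph{index rule} gives every operation a priority that depends only on its
own job, and always starts an available operation of least priority.  Let
$\pi_j$ be the priority of the first operation of job $j$, and $\pi'_j$ that
of its processing operation.  Use the keys $(\pi_j,j,0)$ and
$(\max\{\pi_j,\pi_j'\},j,1)$.  If $\pi_j'<\pi_j$, no key lies between these
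two, so on one machine the processing follows the test at once.  Every other
operation has its priority as first coordinate.  Thus the key order is an
execution of the index rule on one machine, for a particular way of breaking
ties.

\section{From one machine to many}\label{sec:transfer}

Define
\[
 \theta_m=\max_{r\in\{0,\ldots,m\}}\frac{r(m-r)}{m+r}.
\]
With $w=m+r$, the fraction equals $3m-w-2m^2/w$.  This gives the first of the
two bounds
\begin{equation}
 \theta_m\le(3-2\sqrt2)\,m,\qquad \theta_m\le\frac{m-1}3 .
 \label{eq:theta}
\end{equation}
The second follows from the first for $m\ge3$, and from $\theta_1=0$ and
$\theta_2=1/3$ otherwise.

\begin{theorem}[Transfer inequality]\label{thm:transfer}
Every ordered algorithm satisfies, for every input, every random seed, and
every $m\ge1$,
\[
 m\cdot\ALG_m\le\ALG_1+\Omega_m(\sigma)+\frac{\theta_m}2|\sigma| .
\]
\end{theorem}

\begin{corollary}[Transfer of competitive ratios]\label{cor:transfer}
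Suppose that $\sigma_j\le\rho\lambda_j$ for all $j$, and let $R\ge\rho$.  Then
\begin{equation}
 m\,(\ALG_m-R\cdot\OPT_m)\le(\ALG_1-R\cdot\OPT_1)
 -\frac{(R-\rho)(m-1)-\rho\theta_m}2\,|\lambda| .
 \label{eq:transfer}
\end{equation}
If $R\ge4\rho/3$, the last term may be dropped.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:transfer} gives
$m\cdot\ALG_m\le\ALG_1+\rho\,\Omega_m(\lambda)+\rho\theta_m|\lambda|/2$.
Lemma~\ref{lem:opt} gives $m\cdot\OPT_m=\OPT_1+\Omega_m(\lambda)$.  Subtract
$R$ times the second relation from the first and use the lower bound in
\eqref{eq:omega-bounds}.  The final assertion follows from~\eqref{eq:theta}.
\end{proof}

The proof of the theorem has three steps.  We first show that a running
operation never holds up an operation with a smaller key.  This bounds the
extra cost of each pair by its overlap.  It then remains to control the time
during which some machines are idle.

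Fix the input and the seed.  Let $U(\tau)=\#\{j:C_j>\tau\}$ be the number of
unfinished jobs in the $m$-machine schedule, and let $B(\tau)$ be the number of
busy machines.  Each unfinished job has exactly one operation that is running
or available, so $B=\min\{m,U\}$.

\subsection{Pairs of jobs}

\begin{claim}[Running operations have the smallest keys]\label{clm:keys}
After the machines have been refilled, every running operation has a smaller
key than every available operation.
\end{claim}

\begin{proof}
We use induction over the moments at which operations start or end.  A newly
started operation satisfies the claim by the third rule of
Definition~\ref{def:ordered}.  Let $o$ be an operation that continues to run.
By induction, any available operation with a smaller key than $o$ has just
become available, so its test has just ended and freed a machine.  There are
thus at least as many free machines as such operations.  They precede all
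other available operations, and so all of them are started.
\end{proof}

\begin{claim}[A pair pays only for its overlap]\label{clm:overlap}
We have
\[
 m\cdot\ALG_m\le\ALG_1+\frac{m-1}2|\sigma|+\int_0^\infty f(B(\tau))\,d\tau .
\]
\end{claim}

\begin{proof}
Take two jobs, named so that the last operation $o$ of $i$ has a smaller key
than the last operation of $j$.  Let $w$ be the total length of the operations
of $j$ with keys below that of $o$.  Then $D^1_{ij}=\sigma_i+w$.

On $m$ machines, the work on $i$ is at most $\sigma_i$.  Suppose that $j$ runs
an operation with a key above that of $o$ while $i$ is unfinished.  The current
operation of $i$ then has a smaller key, so it is running too, by
Claim~\ref{clm:keys}.  If $O_{ij}$ denotes the time during which both jobs run,
we obtain
\[
 D^m_{ij}\le\sigma_i+w+O_{ij}=D^1_{ij}+O_{ij}.
\]

At each time there are $BU$ ordered pairs consisting of a running job and an
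unfinished job, possibly the same one.  Hence, by~\eqref{eq:pairs},
\[
 \int BU\,d\tau=|\sigma|+\sum_{i<j}D^m_{ij}
 \le\ALG_1+\int\frac{B(B-1)}2\,d\tau .
\]
Since $B=\min\{m,U\}$, we have $mU=BU+B(m-B)$.  Moreover,
\[
 \frac{B(B-1)}2+B(m-B)=\frac{m-1}2B+f(B).
\]
The claim follows from $\int U\,d\tau=\ALG_m$ and $\int B\,d\tau=|\sigma|$.
\end{proof}

\subsection{The final stretch}

The function $f$ vanishes when all machines are busy.  The remaining integral
therefore concerns only the end of the schedule.

\begin{claim}[Idle machines]\label{clm:tail}
We have
\[
 \int_0^\infty f(B(\tau))\,d\tau
 \le\int_0^\infty f\bigl(N_\sigma(s)\bmod m\bigr)\,ds+\frac{\theta_m}2|\sigma| .
\]
\end{claim}

\begin{proof}
Let $L$ be the first time at which $U<m$, and put $V(s)=U(L+s)$ for $s\ge0$.
The function $V$ is nonincreasing and smaller than $m$.  Also,
\begin{equation}
 \int_0^\infty f(B(\tau))\,d\tau=\int_0^\infty f(V(s))\,ds,\qquad
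 |\sigma|=mL+\int_0^\infty V(s)\,ds .
 \label{eq:volume}
\end{equation}
From time $L$ on, every unfinished job runs without a break.  A job with
$C_j>L+s$ thus has $\sigma_j>s$.  Conversely, $\sigma_j>L+s$ implies
$C_j>L+s$.  In other words,
\begin{equation}
 N_\sigma(L+s)\le V(s)\le N_\sigma(s).
 \label{eq:sandwich}
\end{equation}
If $L=0$, then $V=N_\sigma$ and we are done.

Let $L>0$.  Fix $s\in[0,L)$, and write $V_k=V(s+kL)$ and $N_k=N_\sigma(s+kL)$.
Both sequences are eventually zero.  For $k\ge1$, \eqref{eq:sandwich} gives
$V_k\le N_k\le V_{k-1}<m$.  Since $f$ is concave,
$f(N_k)\ge\min\{f(V_k),f(V_{k-1})\}$.  Therefore
\[
 \sum_{k\ge0}f(V_k)-\sum_{k\ge1}f(N_k)
 \le f(V_0)+\sum_{k\ge1}\bigl(f(V_k)-f(V_{k-1})\bigr)^+
 =\max_kf(V_k).
\]
The equality holds because $V_k$ is monotone and $f$ is concave, so the
sequence $f(V_k)$ first rises and then falls.  By the definition of $\theta_m$,
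\[
 \max_kf(V_k)\le\frac{\theta_m}2\Bigl(m+\sum_{k\ge0}V_k\Bigr).
\]
Integrate over $s\in[0,L)$ and apply~\eqref{eq:volume}.  This gives
\[
 \int_0^\infty f(B(\tau))\,d\tau
 \le\int_L^\infty f(N_\sigma(s))\,ds+\frac{\theta_m}2|\sigma| .
\]
The claim follows, as $N_\sigma(s)<m$ for $s\ge L$ and $f$ is nonnegative on
$[0,m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Insert Claim~\ref{clm:tail} into Claim~\ref{clm:overlap} and
use~\eqref{eq:omega} with $v=\sigma$.
\end{proof}

\subsection{Lower bounds travel in the same direction}

The next lemma applies to all algorithms, ordered or not.

\begin{lemma}[Transfer of lower bounds]\label{lem:lower}
Fix $m$ and constants $0<b\le b'$, and consider a class of inputs in which all
$\lambda_j$ lie in $[b,b']$.  Suppose that for every one-machine algorithm and
every $\eps>0$, the class contains arbitrarily large inputs with
$\ALG_1\ge(R-\eps)\OPT_1$.  Then the same statement holds for $m$ machines.
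This is true for deterministic algorithms, and also for randomized algorithms
in expectation.
\end{lemma}

\begin{proof}
Given an $m$-machine algorithm, simulate it on one machine as follows.  Every
operation has a known length when it starts, so the simulation can be advanced
to its next completion time without new information.  Perform the operations
that end at this time, pass their outcomes to the simulation, and repeat.  The
operations that end by simulated time $\tau$ have total length at most
$m\tau$.  Hence $\ALG_1\le m\cdot\ALG_m$ for every seed.

By~\eqref{eq:omega-bounds}, we have $m\cdot\OPT_m\le\OPT_1+(m-1)b'n$, while
$\OPT_1\ge bn^2/2$.  Thus $m\cdot\OPT_m\le(1+O(1/n))\OPT_1$, and the hard
inputs for the one-machine algorithm are hard for the given one.
\end{proof}

\section{Obligatory testing}\label{sec:obligatory}

Throughout this section $\sigma=\lambda$, so Corollary~\ref{cor:transfer}
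applies with $\rho=1$.

\subsection{Unit tests: the exact deterministic ratio}

Let $\zeta=4.50\ldots$ be the root above one of $\zeta-3=\ln\zeta$, and put
$c=2/(\zeta-1)$ and $R_*=1+c$.  Since $3<\zeta<4.6$, we have $5/9<c<1$.  The
equation for $\zeta$ says precisely that the function in~\eqref{eq:a} satisfies
$a(0)=1/c$.

\begin{theorem}[Deterministic obligatory testing on $m$ machines]
\label{thm:det}
For obligatory unit tests and every $m\ge1$, Algorithm~\ref{alg:threshold} is
$R_*$-competitive.  No deterministic algorithm has a smaller ratio, for any
$m$.
\end{theorem}

For the lower bound we quote the harmonic construction.

\begin{fact}[{\cite[Theorem 4.2 and its proof]{Roz26}}]\label{fact:det}
For every deterministic one-machine algorithm and every $\eps>0$, there are
arbitrarily large inputs with obligatory unit tests and all $p_j<4$ on which
$\ALG_1\ge(R_*-\eps)\OPT_1$.
\end{fact}

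The matching one-machine upper bound in~\cite{Roz26} has an additive term
$O(n)$, which we have to remove.

\begin{proposition}[No additive term on one machine]\label{prop:strict}
Algorithm~\ref{alg:threshold} satisfies $\ALG_1\le R_*\cdot\OPT_1$ on every
input.
\end{proposition}

Three claims make up the proof.  The first replaces the pair terms by one
charge per job.  The second estimates the change of a potential when a job is
deferred.  The third reduces all other outcomes to that case.

The function $a$ is convex, nonincreasing, and at least one.  As $Y$ grows and
$n-j$ shrinks, we have $a_1\ge\dots\ge a_n=1$.  Let $Y_j$ be the value of $Y$
just before job $j$ is classified.  Put $x_j=n-j$ and
$q_j=\min\{1,p_j/a_j\}$, and define
\[
 g_j=\begin{cases}
  q_ja_j(x_j-Y_j),&\text{if $j$ is processed immediately},\\
  x_j-a_jY_j,&\text{if $j$ is deferred}.
 \end{cases}
\]

\begin{claim}[One charge per job]\label{clm:charges}
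We have
\[
 \ALG_1-R_*\cdot\OPT_1\le\sum_jg_j-c\,\frac{n(n+1)}2-c\sum_jp_j .
\]
\end{claim}

\begin{proof}
Let $i<j$ and $\mu=\min\{p_i,p_j\}$.  Since $a_i\ge a_j$, we have
$\mu\ge q_iq_ja_j$.  If $i$ is processed immediately, then $D^1_{ij}=1+p_i$ and
$p_i=q_ia_i$, so
\[
 D^1_{ij}-R_*(1+\mu)\le-c+q_ia_i-R_*q_i\cdot q_ja_j .
\]
If $i$ is deferred, then $q_i=1$ and $D^1_{ij}=2+\mu$.  Here we use that an
immediately processed job $j$ has $p_j\le a_j\le a_i<p_i$.  Thus
\[
 D^1_{ij}-R_*(1+\mu)\le-c+1-c\cdot q_ja_j .
\]
Job $i$ is the earlier job in $x_i$ pairs.  Its increment to $Y$ is $R_*q_i$ in
the first case and $c$ in the second.  Summing over all pairs therefore gives
$\sum_jg_j-c\binom n2$.  The single-job terms in~\eqref{eq:pairs} add
$-c\sum_j(1+p_j)$.
\end{proof}

We use the following part of the potential from~\cite{Roz26}.  Put
\[
 F(y)=\int_y^\infty(a(z)-1)\,dz,\qquad
 W(x,Y)=x^2F(Y/x)\quad(x>0),\qquad W(0,Y)=0.
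\]
Then $F$ is nonnegative, convex, and continuously differentiable, with
$F'=1-a\le0$.  Hence $W$ is convex in $Y$ and nondecreasing in $x$.  On $[0,1)$
we have $a'(y)=-1/(c+2y)$, and differentiation confirms that
\begin{equation}
 2F(y)=1+c+y-(c+2y)\,a(y)\qquad(0\le y\le1).
 \label{eq:F}
\end{equation}
In particular, $F(0)=c/2$ and $W(n,0)=cn^2/2$.

\begin{claim}[Deferring a job]\label{clm:defer}
Let $j<n$, and write $x=x_j$ and $Y=Y_j$.  Then
\[
 G:=x-a_jY+W(x,Y+c)-W(x+1,Y)\le\frac{3c}2 .
\]
\end{claim}

\begin{proof}
For $0\le\tau\le1$, put $\xi=x+1-\tau$, $\eta=Y+c\tau$, and $z=\eta/\xi$.  Then
\[
 \frac d{d\tau}W(\xi,\eta)=\xi\bigl(-2F(z)+(z+c)F'(z)\bigr)\le-\xi+\eta\,a(z).
\]
For $z\le1$ this is an equality by~\eqref{eq:F}.  For $z\ge1$ the derivative is
zero and the right side is $\eta-\xi\ge0$.

Let $y=Y/(x+1)$.  Since $z\ge y$ and $a(0)=1/c$, we have
$\eta\,a(z)\le Ya(y)+\tau$.  Integration gives
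$W(x,Y+c)-W(x+1,Y)\le-x+Ya(y)$, and so
\[
 G\le Y\bigl(a(y)-a_j\bigr).
\]
If $y\ge1$, the right side is at most zero.  Let $y<1$.  By convexity,
$a(z)\ge a(y)-(z-y)/(c+2y)$ for all $z\ge0$.  The threshold $a_j$ is an average
of values of $a$ at points whose mean is
\[
 \frac{Y+c+1/2}x=y+\frac{y+c+1/2}x .
\]
It is also at least $a(1)$.  These two observations give
\[
 x\bigl(a(y)-a_j\bigr)\le\frac{y+c+1/2}{c+2y},\qquad
 a(y)-a_j\le\frac{1-y}{c+2y}.
\]
Add them and multiply by $y$.  Since $Y=y(x+1)$, we obtain
\[
 G\le\frac{y\,(c+3/2)}{c+2y}\le\frac{c+3/2}{c+2}<\frac56<\frac{3c}2 .
 \qedhere
\]
\end{proof}

\begin{claim}[Every job pays for its own step]\label{clm:step}
For every $j$, with $Y_{j+1}$ denoting the updated value of $Y$,
\[
 g_j+W(x_j,Y_{j+1})-W(x_j+1,Y_j)\le\frac c2+cp_j .
\]
\end{claim}

\begin{proof}
Write $x=x_j$ and $Y=Y_j$.  If $j=n$, then $g_j\le0$ and $W(0,\cdot)=0$, so the
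left side is nonpositive.  Let $j<n$.  If $j$ is deferred, then $p_j>1$ and
Claim~\ref{clm:defer} applies directly.

Otherwise $p_j=q_ja_j$, and we must show that
\[
 h(q)=qa_j(x-Y)+W(x,Y+R_*q)-W(x+1,Y)-cqa_j
\]
is at most $c/2$ at $q=q_j$.  The function $h$ is convex, so it suffices to
check $q=0$ and $q=1$.  We have $h(0)\le0$ because $W$ is nondecreasing in $x$.
The threshold was chosen so that
\[
 W(x,Y+c)-W(x,Y+R_*)
 =x\int_c^{1+c}\Bigl(a\Bigl(\frac{Y+v}x\Bigr)-1\Bigr)dv=x(a_j-1).
\]
Consequently $h(1)=G-ca_j\le3c/2-c=c/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Summing Claim~\ref{clm:step} over $j$ gives
\[
 \sum_jg_j\le W(n,0)+\frac{cn}2+c\sum_jp_j=c\,\frac{n(n+1)}2+c\sum_jp_j .
\]
Now apply Claim~\ref{clm:charges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Algorithm~\ref{alg:threshold} is a threshold algorithm and hence ordered.
Since $R_*\ge4/3$, Corollary~\ref{cor:transfer} and
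Proposition~\ref{prop:strict} give $\ALG_m\le R_*\cdot\OPT_m$.  The lower bound
is Fact~\ref{fact:det} combined with Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Unit tests: the randomized ratio}

\begin{theorem}[Randomized obligatory testing on $m$ machines]\label{thm:rand}
There are a randomized algorithm and an absolute constant $K$ such that, for
every $m$ and every input with $n$ obligatory unit tests,
\[
 \EE\ALG_m\le\Bigl(\frac43+Kn^{-1/10}\Bigr)\OPT_m .
\]
For no $m$ can $4/3$ be replaced by a smaller constant.
\end{theorem}

\begin{fact}[{\cite[Theorem 5.5]{Roz26}}]\label{fact:rand}
A one-machine algorithm of the following form satisfies
$\EE\ALG_1\le\frac43\OPT_1+O(n^{19/10})$, with an absolute constant.  It tests
the jobs in random order and leaves the first $k\le n^{3/4}$ pending.  From
their outcomes it selects a possibly empty set of lengths in $(0,H]$, where
$H=32+n^{1/20}$.  It processes the pending jobs of selected length, and from
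then on processes each job of selected length right after its test.  All other
jobs are processed last, shortest first.

Conversely, for every randomized one-machine algorithm and every $\eps>0$,
there are arbitrarily large inputs with all $p_j\in\{0,2\}$ on which
$\EE\ALG_1\ge(4/3-\eps)\OPT_1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Change the algorithm so that all of the first $k$ jobs are deferred to the
final queue.  To bound the effect, first move those of selected length to the
front of that queue.  This delays at most $k$ jobs by at most $n(1+H)$ each,
and delays no other job.  Sorting the queue then only helps.  The cost on one
machine thus grows by $O(n^{9/5})$.

The result is a threshold algorithm for every seed.
Corollary~\ref{cor:transfer} with $\rho=1$ and $R=4/3$ gives
\[
 \EE\ALG_m\le\frac43\OPT_m+\frac{O(n^{19/10})}m .
\]
Lemma~\ref{lem:opt} gives $\OPT_m\ge n^2/(2m)$, which proves the upper bound.
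The lower bound follows from Fact~\ref{fact:rand} and Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Tests of arbitrary length}

\begin{theorem}[Obligatory tests of arbitrary length]\label{thm:phi}
For every $m$, there is a deterministic $\varphi$-competitive algorithm for
obligatory tests of arbitrary length.
\end{theorem}

\begin{fact}[\cite{Bul26}]\label{fact:sort}
The index rule $1$-SORT, which gives a test priority $t_j$ and a processing
operation priority $p_j$, is $\varphi$-competitive on one machine for any
tie-breaking.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
View $1$-SORT as an ordered algorithm and apply Corollary~\ref{cor:transfer}
with $\rho=1$ and $R=\varphi\ge4/3$.
\end{proof}

\section{Optional testing}\label{sec:optional}

The algorithm may now choose the wrong mode for a job.  If it tests a job with
$u_j\ge\alpha t_j$, then $\sigma_j\le(1+1/\alpha)\lambda_j$.  If it runs a job
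with $u_j\le\alpha t_j$ raw, where $\alpha\ge1$, then
$\sigma_j\le\alpha\lambda_j$.  For $\alpha=\varphi$, both factors equal
$\varphi$~\cite{DEMM20,AE20}.

\subsection{Unit tests}

The $2$-competitive algorithm of D\"urr et al.~\cite{DEMM20} runs every job
with $u_j<2$ raw.  It thus has $\rho=2$, which is too large for our transfer.
We test more jobs instead and process the additional ones immediately.

\begin{algorithm}[H]
\caption{}\label{alg:unit}
\begin{enumerate}\small
\item Number the jobs so that $u_1\le\dots\le u_n$, and start them in this
 order.
\item Run job $j$ raw if $u_j<\varphi$, and test it otherwise.
\item After the test, process job $j$ at once if $u_j\le2$ or $p_j\le1$.
 Otherwise defer it.
\item Once every job has been started, a free machine takes a shortest
 deferred job.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Optional unit tests]\label{thm:unit}
For optional unit tests with arbitrary upper limits,
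Algorithm~\ref{alg:unit} is $2$-competitive on every number of machines.
\end{theorem}

Some pairs now cost more than twice their optimal contribution.  We pay for
them with a square.  Put $z_j=1-p_j$ if job $j$ is tested and processed
immediately, and $z_j=0$ otherwise.

\begin{claim}[Pairs and single jobs]\label{clm:unit}
For all $i<j$,
\[
 D^1_{ij}+z_iz_j\le2\min\{\lambda_i,\lambda_j\}.
\]
Moreover, $\sigma_j+z_j^2/2\le\frac74\lambda_j$ for every $j$.
\end{claim}

\begin{proof}
If $i$ is run raw, the left side is $u_i<\varphi$, and both $\lambda_i$ and
$\lambda_j$ are at least $\min\{u_i,1\}$.  This settles the first inequality
for such $i$.  Otherwise both jobs are tested, and
\[
 \min\{\lambda_i,\lambda_j\}=\min\{u_i,\,1+p_i,\,1+p_j\}\ge1 .
\]
There are three cases.
\begin{itemize}
\item Job $i$ is immediate and $p_i\le1$.  Since $z_i\ge0$ and $z_j\le1$, the
 left side is at most $1+p_i+z_i=2$.
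\item Job $i$ is immediate and $1<p_i\le u_i\le2$.  The left side equals
 $2+(p_i-1)(1-z_j)$, and $0\le1-z_j\le\min\{2,p_j\}$.  It is therefore at most
 $2p_i\le2\min\{u_i,1+p_i\}$, and also at most $2+p_j$.
\item Job $i$ is deferred.  Then $u_j\ge u_i>2$, so $j$ is immediate only if
 $p_j\le1<p_i$.  The left side equals $2+\min\{p_i,p_j\}$, which is at most
 each of $2u_i$, $2(1+p_i)$, and $2(1+p_j)$.
\end{itemize}

For the second inequality, raw and deferred jobs have $z_j=0$ and
$\sigma_j\le\varphi\lambda_j$.  An immediate job has
$\sigma_j+z_j^2/2=(3+p_j^2)/2$ and $p_j\le2$.  If $\lambda_j=1+p_j$, this is at
most $\frac32\lambda_j$.  Otherwise $\lambda_j=u_j\in[\varphi,2]$, and
$(3+u_j^2)/2\le\frac74u_j$, because $2u^2-7u+6\le0$ on $[3/2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Since $(\sum_jz_j)^2\ge0$, we have $-\sum_{i<j}z_iz_j\le\sum_jz_j^2/2$.
Claim~\ref{clm:unit} and~\eqref{eq:pairs} now give
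\[
 \ALG_1\le2\cdot\OPT_1-\tfrac14|\lambda| .
\]
Algorithm~\ref{alg:unit} is a threshold algorithm with $\rho=\varphi$.  As
$2-\varphi>\varphi(3-2\sqrt2)$, the first bound in~\eqref{eq:theta} yields
\[
 (2-\varphi)(m-1)-\varphi\theta_m\ge-(2-\varphi)>-\tfrac12 .
\]
Hence the right side of~\eqref{eq:transfer} is negative for $R=2$.
\end{proof}

\subsection{Tests of arbitrary length}

\begin{theorem}[Optional tests of arbitrary length]\label{thm:general}
For every $m$, there is a deterministic $2.3166$-competitive algorithm for
optional tests of arbitrary length.
\end{theorem}

\begin{fact}[\cite{LLWZ23}; see also \cite{BS26}]\label{fact:pcp}
Consider the index rule that tests job $j$ exactly when $u_j\ge\varphi t_j$ and
uses the priorities $u_j$ for a raw operation, $\beta t_j$ for a test, and
$t_j+p_j$ for a processing operation.  For a suitable constant
$\beta\approx2.3165$ and any tie-breaking, it is $2.3166$-competitive on one
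machine.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
This rule is an ordered algorithm with $\rho=\varphi$.  Since
$4\varphi/3<2.16$, Corollary~\ref{cor:transfer} applies with $R=2.3166$.
\end{proof}

\subsection{A common upper limit}

Finally, let all tests have unit length and all upper limits equal $u$.  We
write $R(u)$ for the optimal deterministic asymptotic ratio on one machine.

\begin{theorem}[The common-limit curve on $m$ machines]\label{thm:common}
For every finite $u>0$ there is a deterministic algorithm with
\[
 \ALG_m\le R(u)\cdot\OPT_m+O_u(n/m)
\]
for all $m$.  There is also an $m_0(u)$ such that the additive term can be
omitted for $m\ge m_0(u)$.  For no $m$ can $R(u)$ be replaced by a smaller
constant.
\end{theorem}

\begin{fact}[{\cite[Theorem 4.1 and Section 4.3]{Roz26}}]\label{fact:curve}
Let $u_*=(1+\sqrt{3+2\sqrt5})/2=1.866\ldots$.  For $u\le u_*$ we have
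$R(u)=\max\{1,u\}$.  On $[u_*,\infty)$ the function $R$ is nonincreasing and at
least $R_*$.  On $[u_*,3]$ it is the positive root of
\[
 T_s(z)=sz^2+(s^3+s^2+1)z-(s^2+s+1)(s+2),\qquad s=u-1 .
\]
For each $u>u_*$, a threshold algorithm that tests every job satisfies
$\ALG_1\le R(u)\cdot\OPT_1+B_un$ for a constant $B_u$.  For every $u$, every
deterministic one-machine algorithm, and every $\eps>0$, there are arbitrarily
large inputs with $\ALG_1\ge(R(u)-\eps)\OPT_1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
The lower bound follows from Lemma~\ref{lem:lower}, because
$\min\{u,1\}\le\lambda_j\le u$.  For $u\le u_*$, run every job raw.  The cost
is $u\sum_k\lceil k/m\rceil\le\max\{1,u\}\cdot\OPT_m$.

Let $u>u_*$, and take the algorithm from Fact~\ref{fact:curve}.  It has
$\rho=1+1/u$.  We first check that
\[
 \gamma:=R(u)-(4-2\sqrt2)\rho>0 .
\]
We have $4-2\sqrt2<1.1716$.  The polynomial $T_s$ is increasing for $z>0$, and
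$T_{1.4}(1.8)=-0.0208$ and $T_2(5/3)=-7/9$.  Hence $R(2.4)>1.8$ and $R(3)>5/3$.
Monotonicity now gives the following bounds.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
range & $R(u)$ exceeds & $1.1716\,\rho$ is below\\
\midrule
$u_*<u\le2.4$ & $1.8$ & $1.7995$\\
$2.4\le u\le3$ & $1.666$ & $1.660$\\
$u\ge3$ & $1.57$ & $1.563$\\
\bottomrule
\end{tabular}
\end{center}
By~\eqref{eq:theta} and~\eqref{eq:transfer},
\[
 m\bigl(\ALG_m-R(u)\cdot\OPT_m\bigr)
 \le B_un-\frac{\gamma m-(R(u)-\rho)}2\,|\lambda| .
\]
Since $n\le|\lambda|\le un$, the right side is $O_u(n)$ from above for every
$m$, and it is nonpositive once $m$ is large enough in terms of $u$.
\end{proof}

\end{document}
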